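# DIMENSION-FREE STABILITY AND ESTIMATION OF THE GENERALIZED HOEFFDING DECOMPOSITION FOR WEAKLY DEPENDENT VARIABLES

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study the generalized Hoeffding decomposition of an arbitrary function of many dependent inputs. Under a Dobrushin-type condition on the input law, we prove a weighted Parseval inequality whose constants do not depend on the number $p$ of inputs. Low-order components can then be estimated with no sparsity, smoothness or low-order assumption on the model. For categorical inputs with unknown law, $\mathbb L_2$-boosting recovers them whenever $\log p=o(n)$. If the dependence graph has bounded degree, a polynomial-time estimator attains the minimax rate $\sqrt{\log p/n}$. The dependence condition has the right form: with a large constant in place of a small one, a function bounded by one can have an exponentially large main effect, even for asymptotically independent inputs.

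*Key words and phrases:* cluster expansion, dependent variables, generalized ANOVA decomposition, $\mathbb L_2$-boosting, sensitivity analysis.

## 1. Introduction

A model with many inputs is usually interpreted through its main effects and low-order interactions. For independent inputs, the decomposition of Hoeffding (1948) defines these terms. Its use in sensitivity analysis (Sobol', 1993) rests on two facts that hold in every dimension. The squared norms of the components add up to the squared norm of the model. Moreover, each component is obtained by averaging, however complicated the other components are.

For dependent inputs, Stone (1994), Huang (1998) and Hooker (2007) replace orthogonality by hierarchical orthogonality. This gives the Hierarchically Orthogonal Functional Decomposition (HOFD). Its existence was extended by Chastaing et al. (2012) and Il Idrissi et al. (2023), and Ferrere et al. (2026a,b) constructed explicit bases for it. The stability constants in these works depend on the dimension, through the number of components and through global quantities such as bounds on the joint density. The approximate decomposition of Gur et al. (2021) likewise requires the dependence to be small in relation to the number of variables.

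The difficulty is that a main effect is now one coordinate of the solution of a system coupling all $2^p$ components. Estimation methods avoid this system by truncation (Chastaing et al., 2015; Bénard, 2025; Ferrere et al., 2026b). In particular, Champion et al. (2013) combine an empirical Gram–Schmidt procedure with $\mathbb L_2$-boosting. They prove consistency for large $p$ when the model is of order two and has bounded $\ell_1$ norm in a finite dictionary. For a black-box model these assumptions cannot be taken for granted, and a basic question remains. Are the low-order components of a general model stable and estimable when $p$ is large?

We show that they are when the total interaction received by each input is below an absolute constant. The inputs may take values in arbitrary spaces, the interactions may have any range, and the law may be at total variation distance close to one from every product measure. We also show that the answer can be negative when this total interaction is merely bounded, although the density then satisfies Stone's assumptions uniformly in $p$. To our knowledge, these are the first bounds on the HOFD of an unrestricted function that are uniform in the dimension.

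Section 2 describes the decomposition and two estimators. Section 3 states the main results. Section 4 applies them to sensitivity indices and solves the counterexample. Section 5 concludes, and the proofs are given in the Appendix.

## 2. Estimation of the generalized Hoeffding decomposition components

### 2.1 Notation

Let $(\Omega_i,\mu_i)$, $i\in[1:p]$, be probability spaces, with $p\ge2$, and let $\mu=\bigotimes_i\mu_i$. The law $\nu$ of $X=(X_1,\dots,X_p)$ has a density $\rho$ with respect to $\mu$. This density is bounded above and away from zero, by constants that may depend on $p$. The marginal density of $X_u$ is $\rho_u$.

The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|_r$ and $\|\cdot\|=\|\cdot\|_2$ refer to $\nu$. A subscript $\mu$ refers to $\mu$. The response satisfies $\mathbb E[Y\mid X]=f(X)$, and $\langle\cdot,\cdot\rangle_n$ is the empirical inner product of an i.i.d. $n$-sample of $(X,Y)$.

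Let $E_i$ denote integration of $x_i$ against $\mu_i$, and set
$$\Delta_u=\prod_{i\in u}(I-E_i)\prod_{i\notin u}E_i .$$
These are the classical Hoeffding projections. They are mutually orthogonal in $L^2(\mu)$ and sum to $I$. On every $L^r(\mu)$, $\Delta_u$ has norm at most $2^{|u|}$.

### 2.2 The generalized Hoeffding decomposition

Let $H_u^0$ be the space of square integrable functions of $x_u$ that are orthogonal in $L^2(\nu)$ to all functions of $x_v$, for every $v\subsetneq u$.

**Definition 1.** The HOFD of $f$ is the expansion $f=\sum_{u\subseteq[1:p]}f_u$ with $f_u\in H_u^0$.

A function $g$ of $x_u$ lies in $H_u^0$ exactly when $E_i(\rho_ug)=0$ for all $i\in u$, that is, when $\rho_ug$ is in the range of $\Delta_u$. This observation underlies the bases of Ferrere et al. (2026a,b). It leads to the operators
$$\mathcal S\varphi=\sum_u\rho_u^{-1}\Delta_u\varphi,\qquad \mathcal Mf=\sum_u\Delta_u(\rho f/\rho_u), \tag{2.1}$$
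which satisfy $\langle\mathcal S\varphi,f\rangle=\langle\varphi,\mathcal Mf\rangle_\mu$. When they are invertible, the HOFD exists, is unique, and is given by
$$f_u=\rho_u^{-1}\Delta_u\mathcal S^{-1}f. \tag{2.2}$$
For a function $g$ of $x_u$, define the *representer* $G_{u,g}=\mathcal M^{-1}\Delta_ug$. Then
$$\langle f_u,g\rangle=\langle\mathcal S^{-1}f,\Delta_ug\rangle_\mu=\langle f,G_{u,g}\rangle=\mathbb E[Y\,G_{u,g}(X)]. \tag{2.3}$$
The representer depends on the input law but not on the model. For independent inputs with law $\mu$, it equals $\Delta_ug$.

### 2.3 Practical determination of the low-order components

In this paragraph the sets $\Omega_i$ are finite and $\nu$ is unknown. The targets are the components $f_u$ with $|u|\le d$.

The first procedure uses the two ingredients of Champion et al. (2013) in the opposite order. Let $\mathcal D$ be the set of $\{-1,1\}$-valued functions of at most $D$ inputs.

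**Algorithm 1 (Boosted HOFD).** The parameters are $D$, a threshold $\tau$ and a step $\eta\in(0,1]$.

1. Start from $F=0$. At step $k$, choose $\phi_k\in\mathcal D$ maximizing $c_k=\langle Y-F,\phi_k\rangle_n$. If $c_k\le\tau$, stop. Otherwise add $\eta c_k\phi_k$ to $F$.
2. Decompose each added $\phi_k$ by (2.2), under the empirical law of the at most $D$ inputs that it involves. Call the components $\hat\phi_{k,u}$, and set them to zero if a cell is empty.
3. Return $\hat f_u=\sum_k\eta c_k\hat\phi_{k,u}$.

Step 1 is the $\mathbb L_2$-boosting of Friedman (2001). On a given set of inputs, the best $\phi$ is the sign of the sum of the residuals in each cell.

The second procedure estimates the representer. We write $G_{u,g}[h]$ for the representer of the law with density proportional to $\exp(\sum_Ah_A)$.

**Algorithm 2 (Representer estimator).** Split the sample into two halves $\mathcal O_1,\mathcal O_2$.

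1. From $\mathcal O_1$, estimate a reference product measure and interactions $\hat h$, as described in Paragraph 6.6.
2. For each cell indicator $g=\mathbf 1\{x_u=y\}$, compute the Taylor polynomial of degree $\lceil\log_2n\rceil$ of $z\mapsto G_{u,g}[z\hat h]$ at $0$. Let $\hat G$ be its value at $z=1$.
3. On $\mathcal O_2$, return $\hat f_u(y)=\langle Y,\hat G\rangle_{n/2}/\langle1,g\rangle_{n/2}$.

## 3. Stability of the decomposition and consistency of the estimators

### 3.1 Assumptions

For numbers or bounded functions $t_A$ indexed by the nonempty subsets of $[1:p]$, and for $B\ge1$, put
$$[t]_B=\max_i\sum_{A\ni i}B^{|A|}\|t_A\|_\infty .$$

**Weak dependence $(\mathbf H_w)$.** The density is $\rho\propto\exp\big(\sum_Ah_A(x_A)\big)$, with $\delta:=[h]_{360}\le1/32$.

For pair interactions, this asks that $\max_i\sum_j\|h_{ij}\|_\infty$ be below an absolute constant, as in Dobrushin's uniqueness condition. It covers weakly coupled Markov chains, Markov random fields and mean-field models. We have not optimized the numerical constants. The next two assumptions are used only when $\nu$ must be estimated.

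**Bounded case $(\mathbf H_b)$.** We have $|Y|\le1$, each $\Omega_i$ is finite, and $\mu_i(y)\ge1/Q$ for all $i$ and $y$, where $Q\ge2$.

**Bounded degree $(\mathbf H_\kappa)$.** Each input shares a nonzero interaction $h_A$ with at most $\kappa$ other inputs. Which ones is unknown.

### 3.2 Main results

**Theorem 1 (Dimension-free Parseval inequality).** *Assume $(\mathbf H_w)$ and let $\theta=e^{48\delta}$. Every $f\in L^2(\nu)$ has a unique HOFD, and*
$$\sum_u\theta^{-|u|}\|f_u\|^2\;\le\;\|f\|^2\;\le\;\sum_u\theta^{|u|}\|f_u\|^2. \tag{3.1}$$
*Moreover, $\|f_u\|_r\le(2\theta)^{|u|}\|f\|_r$ for all $u$ and all $r\in[1,\infty]$.*

For $\delta=0$, (3.1) is Hoeffding's identity. The exponential weights cannot be removed, and $\log\theta$ has the right order. Indeed, take $k$ independent pairs of symmetric signs with correlation $t$, and let $f=\prod_j(X_{2j-1}-X_{2j})$. This function has $2^k$ components, each of order $k$ and norm one, while $\|f\|^2=2^k(1-t)^k$. Hence $\theta\ge1/(1-t)$.

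Inequality (3.1) also tolerates strong dependence inside small groups of inputs.

**Proposition 1.** *Partition the inputs into blocks $b$ of size at most $m$. Let $\nu_0$ be the product over the blocks of laws with densities $\varrho_b\in[1/\Lambda,\Lambda]$. Suppose that $d\nu/d\nu_0\propto\exp(\sum_Ah_A)$, where $A$ ranges over sets of blocks. There are $B$ and $\theta$, depending only on $(m,\Lambda)$, such that (3.1) holds whenever $[h]_B\le1/32$, each block being counted as one site.*

The next theorem shows that the representers are always sparse and nearly of low order. These are the properties that earlier work assumes of the model.

**Theorem 2 (Representers and truncation).** *Assume $(\mathbf H_w)$, and let $g$ be a bounded function of $x_u$.*

*(i) We have $\sum_w2^{|w|}\|\Delta_wG_{u,g}\|_\infty\le7^{|u|}\|g\|_\infty$.*

*(ii) Let $\Pi_D$ be the orthogonal projection of $L^2(\nu)$ onto sums of functions of at most $D$ inputs. For every $f\in L^2(\nu)$,*
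$$\|f_u-(\Pi_Df)_u\|\le5^{|u|}(2/3)^{D+1}\|f-\Pi_Df\|.$$

*(iii) If $[h]_{360}\le1/64$ and $[h']_{360}\le1/64$, then*
$$\|G_{u,g}[h]-G_{u,g}[h']\|_\infty\le128\cdot4^{|u|}\,[h-h']_{360}\,\|g\|_\infty .$$

By (ii), truncation gives accurate low-order components even when $\Pi_Df$ is a poor approximation of $f$.

**Remark 1 (Known input law).** Let $\psi_1,\dots,\psi_L$ be orthonormal in $H_u^0$, and suppose that $\mathbb E[Y^2\mid X]\le\sigma^2$. By (2.3) and (3.1), $\|G_{u,\psi_l}\|^2\le\theta^{|u|}$. Thus $\sum_l\langle Y,G_{u,\psi_l}\rangle_n\psi_l$ is an unbiased estimator of the projection of $f_u$ on the span of the $\psi_l$, with integrated variance at most $\theta^{|u|}\sigma^2L/n$. Up to the factor $\theta^{|u|}$, this is the usual bound for independent inputs. It holds for arbitrary spaces $\Omega_i$.

We now let $\nu$ be unknown. Fix $\beta\in(0,1)$ and write $\epsilon_n=\log(p/\beta)/n$.

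**Theorem 3 (Boosting without sparsity).** *Assume $(\mathbf H_w)$ and $(\mathbf H_b)$. There are $\alpha,c,C>0$, depending only on $(Q,d)$, and a choice of $(D,\tau)$, depending only on $(n,p,\beta,Q)$, with the following property. If $\epsilon_n\le c$, then with probability at least $1-\beta$, Algorithm 1 satisfies*
$$\max_{|u|\le d}\|\hat f_u-f_u\|_\infty\le C\epsilon_n^{\alpha}.$$

**Theorem 4 (Optimal rate).** *Assume $(\mathbf H_b)$, $(\mathbf H_\kappa)$ and $(\mathbf H_w)$ with $\delta\le\delta_0(\kappa)$, for a suitable $\delta_0(\kappa)>0$. There are $c,C>0$, depending only on $(Q,\kappa,d)$, with the following property. If $\epsilon_n\le c$, then with probability at least $1-\beta$, Algorithm 2 satisfies*
$$\max_{|u|\le d}\|\hat f_u-f_u\|_\infty\le C\sqrt{\epsilon_n}$$
*and uses at most $(np)^C$ arithmetic operations.*

In both theorems $f$ is an arbitrary bounded function, so it cannot itself be estimated consistently when $p\gg\log n$. The rate of Theorem 4 is optimal even for independent signs: apply Fano's inequality to the $p$ models $f=c'\sqrt{\log p/n}\,x_i$.

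*Sketch of proof of Theorem 1.* The norms of $\mathcal S-I$ and $\mathcal M-I$ can grow exponentially with $p$, so a Neumann series is of no use. We instead write both operators as partition functions of a polymer model whose weights are noncommuting local operators. Let $N_V$ be either operator for the subsystem on $V\subseteq[1:p]$. Removing one input changes $N_V$ by a factor close to $I$. If $g$ depends only on $x_w$, then $N_{V\setminus w}g=g$, so
$$N_V^{-1}g=(N_V^{-1}N_{V\setminus w})\,g .$$
The right side involves $|w|$ such factors, whatever the value of $p$. A Schur test applied to $\mathcal M\mathcal S$ and to its inverse then gives (3.1).

## 4. Applications to sensitivity analysis

### 4.1 Generalized sensitivity indices

The index of Chastaing et al. (2012) is $S_u=\mathrm{Cov}(f_u,Y)/V(Y)$. It can leave $[0,1]$, and Theorem 1 limits by how much.

**Corollary 1.** *Under $(\mathbf H_w)$, every family $U$ of nonempty sets of size at most $d$ satisfies*
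$$\frac{1-\theta^d}2\le\sum_{u\in U}S_u\le\frac{1+\theta^d}2 .$$

*Proof.* Center $f$. By (3.1), the idempotent $Tf=\sum_{u\in U}f_u$ has norm at most $\theta^d$. Suppose that $T\ne0$. Relative to its range and the orthogonal complement, $T=\left(\begin{smallmatrix}I&R\\0&0\end{smallmatrix}\right)$. Then $(T+T^*-I)^2=\mathrm{diag}(I+RR^*,\,I+R^*R)$, whence $\|T+T^*-I\|=\|T\|$. Therefore $|2\langle Tf,f\rangle-\|f\|^2|\le\theta^d\|f\|^2$. The result follows because $\|f\|^2\le V(Y)$ and the stated interval contains $0$. ∎

### 4.2 A test case where the decomposition breaks down

Let $m\ge2$ be even and let $X_0$ be a symmetric sign. Put $X_j=X_0Z_j$ for $j\in[1:m]$, where the $Z_j$ are i.i.d. signs of mean $t\in(0,1)$, independent of $X_0$. With respect to the uniform law,
$$\rho=\prod_j(1+tx_0x_j),\qquad h_{0j}=\operatorname{artanh}(t)\,x_0x_j .$$
Let $e_m$ be the Euler numbers, defined by $1/\cosh z=\sum_me_mz^m/m!$.

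**Theorem 5.** *The main effect of $X_0$ in $f=X_0X_1\cdots X_m$ is $f_0=e_mt^mX_0$. If $t=b/m$ with $m\ge2b$, then*
$$e^{-2b}\le\rho\le e^{b},\qquad\|\rho-1\|_{2,\mu}^2\le e^{b^2/m}-1,\qquad\|f_0\|\ge\Big(\frac{2b}{\pi e}\Big)^m .$$
*For $b=9$ and $n\le4^m/8$, every estimator of this main effect errs by at least $1$ with probability at least $1/4$, for some model with $|Y|\le1$. This holds even if $\nu$ is known.*

In this example $\sum_j\|h_{0j}\|_\infty\to b$, so Theorem 1 fails if the constant in $(\mathbf H_w)$ is large. The $\ell_1$ norm in $(\mathbf H_w)$ cannot be replaced by an $\ell_r$ norm with $r>1$, by the spectral norm of the coupling matrix, or by the $\chi^2$ distance to independence. All of these tend to zero here.

The effect is already large in moderate dimension. Table 1 evaluates the formula when no correlation exceeds $0.3$. For the model $Y=X_0+f$, a direct computation gives $S_0=(1+e_mt^m)/2$, so the sensitivity index explodes as well.

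| Number of inputs | 11 | 21 | 31 |
|---|---|---|---|
| Coefficient of $X_0$ in $f_0$ | $-0.298$ | $1.29\times10^{4}$ | $-9.09\times10^{10}$ |

*Table 1: Main effect of a $\{-1,1\}$-valued model, for $t=0.3$.*

## 5. Conclusions and Perspectives

Under $(\mathbf H_w)$, the HOFD keeps the two properties that make the classical decomposition usable in high dimension. Its components are controlled by the model, and they can be estimated without estimating the model. For larger couplings, both properties can fail.

Several questions remain. For pair interactions our sufficient constant is about $2\times10^{-7}$, while failure is proved above $\pi e/2\approx4.27$. The threshold is thus located only up to a large absolute factor. Unbounded interactions, including Gaussian copulas, are not covered. When $\nu$ is unknown we have treated only finite alphabets, and the exponent $\alpha$ of Theorem 3 is small and presumably not optimal.

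## 6. Appendix

### 6.1 Notation and reminder

Let $\mathcal P(V)$ be the set of families of pairwise disjoint nonempty subsets of $V$, including the empty family. A collection of distinct sets is *connected* if its intersection graph is connected. Given numbers $(t_A)$, put
$$t^*_\gamma=\sum_{\mathcal F\text{ connected},\ \bigcup\mathcal F=\gamma}\ \prod_{A\in\mathcal F}t_A .$$
Expanding the product and grouping connected components gives Mayer's identity
$$\prod_{A\subseteq V}(1+t_A)=\sum_{\pi\in\mathcal P(V)}\prod_{\gamma\in\pi}t^*_\gamma. \tag{6.1}$$
The following bound is standard.

**Lemma 1.** *If $t\ge0$ and $[t]_{2B}\le1$, then $[t^*]_B\le[t]_{2B}$.*

*Proof.* Let $T_k$ be the maximum over $i$ of the sum of $\prod_{A\in\mathcal F}B^{|A|}t_A$, taken over connected $\mathcal F$ that cover $i$ and have at most $k$ members. Remove from $\mathcal F$ a set $A\ni i$. The remaining components have disjoint unions and each meets $A$, so they can be assigned to distinct points of $A$. Hence
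$$T_{k+1}\le\max_i\sum_{A\ni i}B^{|A|}t_A(1+T_k)^{|A|}.$$
Since $T_0=0$, induction gives $T_k\le[t]_{2B}$. We conclude with $|\bigcup\mathcal F|\le\sum_{A\in\mathcal F}|A|$. ∎

We use the theorem of Kotecký and Preiss (1986) in the form of Friedli and Velenik (2017, Proposition 5.3 and Theorem 5.4). Suppose that complex weights satisfy $\sum_{\gamma'\cap\gamma\ne\emptyset}|z_{\gamma'}|e^{|\gamma'|}\le|\gamma|$ for all $\gamma$. Then
$$\sum_{\pi\in\mathcal P(V)}\prod_{\gamma\in\pi}z_\gamma=\exp\sum_{k\ge1}\ \sum_{\gamma_1,\dots,\gamma_k\subseteq V}\varphi_k(\gamma_1,\dots,\gamma_k)\prod_jz_{\gamma_j}.$$
The Ursell coefficients $\varphi_k$ are symmetric and depend neither on $V$ nor on $z$. For every $\gamma_1$,
$$\sum_{k\ge1}k\sum_{\gamma_2,\dots,\gamma_k}|\varphi_k|\prod_{j\ge2}|z_{\gamma_j}|\le e^{|\gamma_1|}.$$

Group the terms of the exponent according to $A=\bigcup_j\gamma_j$, and apply the last bound to the weights $B^{|\gamma|}\bar z_\gamma$. This gives the following statement.

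**Lemma 2.** *Let $\bar z\ge0$ satisfy $[\bar z]_{eB}\le1$. There are numbers $\bar W_A$ with $[\bar W]_B\le[\bar z]_{eB}$ and functions $W_A$ of $(z_\gamma)_{\gamma\subseteq A}$ such that, whenever $|z_\gamma|\le\bar z_\gamma$ for all $\gamma$,*
$$|W_A|\le\bar W_A,\qquad\sum_{\pi\in\mathcal P(V)}\prod_{\gamma\in\pi}z_\gamma=\exp\sum_{A\subseteq V}W_A\quad\text{for every }V.$$

### 6.2 An inversion lemma for operator weights

For scalar weights, the induction below is that of Shearer (1985) and Dobrushin (1996). Commuting vector-valued weights appear in Bluhm et al. (2024). Here overlapping weights need not commute, so we use ratios on both sides and no logarithm.

**Lemma 3.** *Let $K_\gamma$ be bounded operators on a Banach space, with $K_\gamma K_{\gamma'}=K_{\gamma'}K_\gamma$ whenever $\gamma\cap\gamma'=\emptyset$. Suppose that $\sum_{\gamma\ni i}2^{|\gamma|}\|K_\gamma\|\le\varepsilon\le1/2$ for all $i$. Then each $N_V=\sum_{\pi\in\mathcal P(V)}\prod_{\gamma\in\pi}K_\gamma$ is invertible, and for $w\subseteq V$,*
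$$\|N_V^{-1}N_{V\setminus w}\|\le e^{2\varepsilon|w|},\qquad\|N_VN_{V\setminus w}^{-1}\|\le e^{2\varepsilon|w|}.$$

*Proof.* We show by induction on $|V|$ that $N_V$ is invertible and that, for $i\in V$, both $N_{V\setminus i}^{-1}N_V$ and $N_VN_{V\setminus i}^{-1}$ are within $\varepsilon$ of $I$. We have $N_\emptyset=I$ and
$$N_V=N_{V\setminus i}+\sum_{i\in\gamma\subseteq V}N_{V\setminus\gamma}K_\gamma ,$$
where $K_\gamma$ commutes with $N_{V\setminus\gamma}$.

The operator $N_{V\setminus i}^{-1}N_{V\setminus\gamma}$ telescopes into $|\gamma|-1$ factors $N_W^{-1}N_{W\setminus j}$ with $W\subseteq V\setminus i$. By induction, each has norm at most $(1-\varepsilon)^{-1}\le2$. Thus $\|N_{V\setminus i}^{-1}N_V-I\|\le\varepsilon$, and $N_V$ is invertible. The other ratio is treated in the same way, by telescoping $N_{V\setminus\gamma}N_{V\setminus i}^{-1}$.

Finally, telescope over the points of $w$ and use $1+\varepsilon\le(1-\varepsilon)^{-1}\le e^{2\varepsilon}$. ∎

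### 6.3 Proof of Theorem 1 and Proposition 1

In Steps 1 to 3 the interactions may be complex. In Steps 1 and 2 we assume that $\delta=[h]_{12B}\le1/32$ for some $B\ge1$. Assumption $(\mathbf H_w)$ is the case $B=30$.

**Step 1: expansion of the marginals.** For $u\subseteq V$, let
$$Z_u^V=\Big(\prod_{i\in V\setminus u}E_i\Big)\exp\sum_{A\subseteq V}h_A,\qquad\rho_u^V=Z_u^V/Z_\emptyset^V .$$
Apply (6.1) with $t_A=e^{h_A}-1$, which satisfies $|t_A|\le2\|h_A\|_\infty$. Integration factorizes over disjoint sets, so
$$Z_u^V=\sum_{\pi\in\mathcal P(V)}\prod_{\gamma\in\pi}z_\gamma,\qquad z_\gamma=\Big(\prod_{i\in\gamma\setminus u}E_i\Big)t_\gamma^* .$$
By Lemma 1, $|z_\gamma|\le\bar z_\gamma$ for all $u$ and $x$, where $[\bar z]_{6B}\le2\delta$. Since $2e\le6$, Lemma 2 gives
$$Z_u^V=\exp\sum_{A\subseteq V}W_A(u\cap A),\qquad\|W_A(v)\|_\infty\le\bar W_A,\qquad[\bar W]_{2B}\le2\delta. \tag{6.2}$$
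Here $W_A(v)$ is a function of $x_v$ that does not depend on $V$.

In particular, no $Z_u^V$ vanishes. Only the sets $A$ meeting $u$ contribute to $\log\rho_u$, so $|\log\rho_u|\le4\delta|u|$. Put $\vartheta=e^{16\delta}\le e^{1/2}$, so that $\theta=\vartheta^3$. Then
$$\vartheta^{-|u|}\le|\rho_u|\le\vartheta^{|u|}. \tag{6.3}$$

**Step 2: polymer form of the operators.** Let $\Delta_u^V=\prod_{i\in u}(I-E_i)\prod_{i\in V\setminus u}E_i$, and define
$$\mathcal S_V\varphi=\sum_{u\subseteq V}\frac1{\rho_u^V}\Delta_u^V\varphi,\qquad\mathcal M_Vf=\sum_{u\subseteq V}\Delta_u^V\Big(\frac{\rho_V^V}{\rho_u^V}f\Big).$$
These operators act only on the variables in $V$, and they reduce to (2.1) for $V=[1:p]$. Both fix the constant $1$. For $\mathcal M_V$, this is because $\rho_V^V/\rho_u^V$ integrates to $1$ over $x_{V\setminus u}$.

By (6.2), both multipliers have the form $\exp\sum_{A\subseteq V}\psi_A(u\cap A)$. For $\mathcal S_V$ we take $\psi_A(v)=W_A(\emptyset)-W_A(v)$, and for $\mathcal M_V$ we take $\psi_A(v)=W_A(A)-W_A(v)$. In both cases $|e^{\psi_A}-1|\le4\bar W_A$.

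By (6.1) and Lemma 1, each multiplier equals $\sum_{\pi\in\mathcal P(V)}\prod_{\gamma\in\pi}\omega_\gamma(u\cap\gamma)$. Here $\omega_\gamma(v)$ is a function of $x_\gamma$ that does not depend on $V$, with
$$\|\omega_\gamma(v)\|_\infty\le\bar\omega_\gamma,\qquad[\bar\omega]_B\le8\delta .$$

Fix $\pi$ and let $V'=V\setminus\bigcup\pi$. Then $\Delta_u^V=\Delta^{V'}_{u\cap V'}\prod_{\gamma\in\pi}\Delta^\gamma_{u\cap\gamma}$. The sum over $u$ therefore factorizes, and the factor on $V'$ is $\sum_{v\subseteq V'}\Delta_v^{V'}=I$. Hence $\mathcal S_V$ and $\mathcal M_V$ have the form $N_V$ of Lemma 3, with respectively
$$K_\gamma\varphi=\sum_{v\subseteq\gamma}\omega_\gamma(v)\,\Delta_v^\gamma\varphi,\qquad K_\gamma f=\sum_{v\subseteq\gamma}\Delta_v^\gamma\big(\omega_\gamma(v)f\big).$$
Operators acting on disjoint sets of variables commute. The norm of $K_\gamma$ on $L^r(\mu)$ is at most $\sum_{v\subseteq\gamma}2^{|v|}\bar\omega_\gamma=3^{|\gamma|}\bar\omega_\gamma$.

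**Step 3: inversion.** Now take $B=30$. For $\lambda\ge1$ and $r\in[1,\infty]$, equip $L^r(\mu)$ with the equivalent norm
$$|f|_{r,\lambda}=\sum_w\lambda^{|w|}\|\Delta_wf\|_{r,\mu}.$$
The operator $K_\gamma$ commutes with $E_j$ for $j\notin\gamma$. Thus $K_\gamma\Delta_wf$ has components only on sets $(w\setminus\gamma)\cup v$ with $v\subseteq\gamma$, and each is obtained by applying $\Delta_v^\gamma$. Summing over $v$ shows that the norm of $K_\gamma$ for $|\cdot|_{r,\lambda}$ is at most $(1+2\lambda)^{|\gamma|}$ times its norm on $L^r(\mu)$.

For $\lambda\le2$ this is at most $15^{|\gamma|}\bar\omega_\gamma$. Lemma 3 therefore applies with $\varepsilon=8\delta$, and $\mathcal S$ and $\mathcal M$ are invertible.

Let $N$ be either operator and let $g=\Delta_wf$. Since $N_{[1:p]\setminus w}$ fixes constants and does not act on $x_w$, it fixes $g$. Consequently,
$$N^{-1}g=N^{-1}N_{[1:p]\setminus w}\,g,\qquad Ng=NN_{[1:p]\setminus w}^{-1}\,g .$$
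Lemma 3 bounds both by $\vartheta^{|w|}|g|_{r,\lambda}$. Summing over $w$ gives the key estimate
$$|N^{\pm1}f|_{r,\lambda}\le|f|_{r,\vartheta\lambda},\qquad N\in\{\mathcal S,\mathcal M\},\quad1\le\lambda\le2. \tag{6.4}$$

**Step 4: the Parseval inequality.** Let $h$ be real. Existence and uniqueness follow from (2.2). The operator $\Gamma=\mathcal M\mathcal S$ is self-adjoint and positive on $L^2(\mu)$, with $\langle\Gamma\varphi,\varphi\rangle_\mu=\|\mathcal S\varphi\|^2$. Two applications of (6.4) give $|\Gamma^{\pm1}\varphi|_{2,1}\le|\varphi|_{2,\vartheta^2}$.

Write $\varphi=\sum_ua_u\xi_u$, where $a_u=\|\Delta_u\varphi\|_{2,\mu}$ and $\xi_u$ is a unit vector in the range of $\Delta_u$. By symmetry and $2a_ua_v\le a_u^2+a_v^2$,
$$\langle\Gamma^{\pm1}\varphi,\varphi\rangle_\mu\le\sum_ua_u^2\sum_v|\langle\Gamma^{\pm1}\xi_u,\xi_v\rangle_\mu|\le\sum_ua_u^2\,|\Gamma^{\pm1}\xi_u|_{2,1}\le\sum_u\vartheta^{2|u|}a_u^2 .$$
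With $\Theta=\sum_u\vartheta^{2|u|}\Delta_u$, this reads $\Gamma\preceq\Theta$ and $\Gamma^{-1}\preceq\Theta$. Hence $\Theta^{-1}\preceq\Gamma\preceq\Theta$.

Take $\varphi=\mathcal S^{-1}f$. By (2.2), $\|f_u\|^2=\int(\Delta_u\varphi)^2\rho_u^{-1}\,d\mu$. By (6.3), this is within a factor $\vartheta^{|u|}$ of $a_u^2$. This proves (3.1).

**Step 5: the $L^r$ bounds.** Let $r'$ be conjugate to $r$, and let $g$ be a bounded function of $x_u$. Using (6.3), then (6.4), then (6.3) again,
$$\|G_{u,g}\|_{r'}\le|G_{u,g}|_{r',\vartheta}\le\vartheta^{2|u|}\|\Delta_ug\|_{r',\mu}\le(2\vartheta^3)^{|u|}\|g\|_{r'} .$$
Equation (2.3) and duality complete the proof. ∎

**Proof of Proposition 1.** Here sites are blocks, and $C\ge1$ denotes a sufficiently large constant depending on $(m,\Lambda)$. We use Stone's inequality (Stone, 1994; Chastaing et al., 2012). For a law of at most $m$ inputs with density in $[1/\Lambda,\Lambda]$, the HOFD exists and $\sum_u\|f_u\|^2\le C\|f\|^2$. Thus the operator $N_b\in\{\mathcal S,\mathcal M\}$ of the law $\varrho_b$ satisfies $\|N_b^{\pm1}\|\le C$ on $L^2(\mu)$.

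For a set $V$ of blocks and a set $u$ of their inputs, define $Z_u^V=\mathbb E_{\nu_0}[\exp\sum_{A\subseteq V}h_A\mid x_u]$. The blocks remain independent given $x_u$, so Step 1 gives (6.2) unchanged. The marginal densities are $\rho_u^V=\varrho_uZ_u^V/Z_\emptyset^V$, where $\varrho_u$ is the marginal of $\nu_0$. In particular $C^{-|u|}\le\rho_u\le C^{|u|}$.

In Step 2, each block outside $\bigcup\pi$ now contributes $N_b$ in place of $I$, and $\|K_\gamma\|\le C^{|\gamma|}\bar\omega_\gamma$. Therefore $N_V=\tilde N_V\prod_{b\in V}N_b$, where $\tilde N_V$ has the form of Lemma 3 with weights $K_\gamma\prod_{b\in\gamma}N_b^{-1}$. Moreover $\tilde N_V1=1$.

Define $|\cdot|_{2,\lambda}$ using the Hoeffding projections of the blocks. If $B$ is large enough, Step 3 gives $|\tilde N^{\pm1}f|_{2,\lambda}\le|f|_{2,2\lambda}$ for all $\lambda\le(4C)^2$. On a function of the blocks in $w$, the product $\prod_bN_b$ acts only through those blocks. Hence $|\prod_bN_b^{\pm1}f|_{2,\lambda}\le|f|_{2,2C\lambda}$.

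It follows that $|\Gamma^{\pm1}\varphi|_{2,1}\le|\varphi|_{2,(4C)^2}$, and Step 4 applies to the block projections. The projection of a set $w$ of blocks is the orthogonal sum of the $\Delta_u$ for which $u$ meets exactly the blocks of $w$. For these $u$ we have $|w|\le|u|$, and (3.1) follows. ∎

### 6.4 Proof of Theorem 2

Write $G=G_{u,g}$.

(i) By (6.4), $|G|_{\infty,2}\le(2\vartheta)^{|u|}\|\Delta_ug\|_\infty\le(4\vartheta)^{|u|}\|g\|_\infty$, and $4\vartheta\le7$. Taking $\lambda=1$ gives, also for complex $h$,
$$\|G\|_\infty\le4^{|u|}\|g\|_\infty. \tag{6.5}$$

(ii) The residual $f-\Pi_Df$ is orthogonal to $\Delta_wG$ for $|w|\le D$. By (6.3) and (6.4),
$$\sum_{|w|>D}\|\Delta_wG\|\le(\sqrt\vartheta/2)^{D+1}|G|_{2,2}\le(\sqrt\vartheta/2)^{D+1}(2\vartheta^{3/2})^{|u|}\|g\| .$$
Apply (2.3) to $f-\Pi_Df$ and take the supremum over $\|g\|\le1$. We have $\sqrt\vartheta/2\le2/3$ and $2\vartheta^{3/2}\le5$.

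(iii) Let $R=1/(64[h-h']_{360})$. For $|z|\le R$, the interactions $h+z(h'-h)$ have norm at most $1/32$. The functions $Z_u^V$ are entire in $z$ and bounded away from zero on this disc. Hence $\mathcal M$ and $\mathcal M^{-1}$ are holomorphic there, as operators on $L^\infty$. If $R\ge1$, the claim follows from (6.5) and Schwarz's lemma. If $R<1$, it follows from (6.5) alone. ∎

### 6.5 Proof of Theorem 3

Boosting makes the residual nearly orthogonal to a class of tests, as in the multiaccuracy of Hébert-Johnson et al. (2018). We combine this with the sparsity of a representer, an idea familiar from Chernozhukov et al. (2022).

Let $D_0$ be the largest integer with $(600Q^2)^{D_0}\le\epsilon_n^{-1/4}$. Set
$$D=\min(D_0,p),\qquad s=3Q^{D/2}\sqrt{\epsilon_n},\qquad\tau=\sqrt s .$$
For small $c$ we have $D\ge1$ and $4(60Q)^Ds\le1$.

Since $|\mathcal D|\le p^D2^{Q^D}$, Hoeffding's inequality gives an event of probability at least $1-\beta$ on which the following holds. For all $\phi,\phi'\in\mathcal D$, the empirical means of $\phi\phi'$ and $Y\phi$ are within $s$ of their expectations. We work on this event.

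**The boosting fit.** Step $k$ decreases $\|Y-F\|_n^2$ by at least $\eta c_k^2\ge\tau\eta c_k$. The algorithm therefore stops, with $\sum_k\eta c_k\le1/\tau$ and $\|F\|_n\le2$. It follows that $\|F\|^2\le4+s/\tau^2=5$, so $\|f-F\|\le4$. The stopping rule also gives
$$\max_{\phi\in\mathcal D}|\langle f-F,\phi\rangle|\le\tau+s+s/\tau\le3\tau .$$

Let $g=\mathbf 1\{x_u=y\}$ with $|u|\le d$. For $|w|\le D$, the function $\Delta_wG_{u,g}$ belongs to $\|\Delta_wG_{u,g}\|_\infty$ times the convex hull of $\mathcal D$. By (2.3) and Theorem 2(i),
$$|\langle f_u-F_u,g\rangle|\le7^d\,(3\tau+4\cdot2^{-D_0}).$$
If $D=p$, there are no terms with $|w|>D$, so the bound holds in that case too. Since $\nu(X_u=y)\ge(2Q)^{-d}$, we get $\|f_u-F_u\|_\infty\le C(\tau+2^{-D_0})$.

**The empirical decomposition.** Fix $w$ with $|w|\le D$, and consider the functions of $x_w$ with the supremum norm. This finite-dimensional space is invariant under $\mathcal S$, hence under $\mathcal S^{-1}$. On it, (6.4) gives $\|\mathcal S^{-1}\|\le(1+2\vartheta)^D\le5^D$.

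A cell indicator has the form $(1+\phi)/2$ with $\phi\in\mathcal D$. The empirical marginal densities therefore satisfy $|\hat\rho_v-\rho_v|\le Q^Ds$ for $v\subseteq w$. Since $\rho_v\ge2^{-D}$, no cell is empty and $|\hat\rho_v^{-1}-\rho_v^{-1}|\le2(4Q)^Ds$.

The empirical operator thus satisfies $\|\hat{\mathcal S}-\mathcal S\|\le2(12Q)^Ds$. A Neumann series gives $\|\hat{\mathcal S}^{-1}-\mathcal S^{-1}\|\le4(300Q)^Ds$. By (2.2), $\|\hat\phi_{k,u}-(\phi_k)_u\|_\infty\le C(300Q)^Ds$, and summing over $k$,
$$\|\hat f_u-F_u\|_\infty\le C(300Q)^D\tau .$$

Finally, $(300Q)^D\tau\le\sqrt3\,2^{-D_0}$ and $2^{-D_0}\le2\epsilon_n^\alpha$, where $\alpha=\log2/(4\log(600Q^2))$. ∎

### 6.6 Proof of Theorem 4

Put $s=\sqrt{\epsilon_n}$. Constants depend on $(Q,\kappa,d)$.

**Estimation of the law.** We use an exhaustive neighborhood search, as in Bresler et al. (2013). By (6.3), the cells of at most $2\kappa+1$ inputs have probabilities bounded below. With probability at least $1-\beta/2$, all empirical conditional laws from $\mathcal O_1$ therefore satisfy
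$$|\log\hat\nu(x_i\mid x_J)-\log\nu(x_i\mid x_J)|\le C_0s,\qquad|J|\le2\kappa,\ i\notin J .$$

For each $i$, choose $J$ with $|J|\le\kappa$ minimizing
$$\max_{|J'|\le\kappa}\|\log\hat\nu(x_i\mid x_{J\cup J'})-\log\hat\nu(x_i\mid x_J)\|_\infty ,$$
where $J$ and $J'$ exclude $i$. Set $\hat L_i=\log\hat\nu(x_i\mid x_J)$. The true neighborhood achieves a value at most $2C_0s$. Taking it as $J'$ shows that $\hat L_i$ is within $3C_0s$ of $L_i=\log\nu(x_i\mid x_{-i})$.

Fix a configuration $o$, and let $\nabla_A\varphi=\sum_{v\subseteq A}(-1)^{|A\setminus v|}\varphi(x_v,o_{-v})$. With $b_A=\nabla_A\log\nu$, we have $\log\nu=\text{const}+\sum_{A\ne\emptyset}b_A$, and $b_A=\nabla_AL_i$ for any $i\in A$. For $|A|\ge2$ we also have $b_A=\sum_{A'\supseteq A}\nabla_Ah_{A'}$. These interactions therefore satisfy $(\mathbf H_\kappa)$, and their norm $[\cdot]_{360}$ is at most $C(\kappa)\delta$. Choose $\delta_0$ so that this is at most $1/128$.

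Put $\hat b_A=\nabla_A\hat L_{\min A}$. Both $b_A$ and $\hat b_A$ vanish if $|A|>\kappa+1$, and otherwise they differ by at most $C_1s$, where $C_1=3\cdot2^{\kappa+1}C_0$. For $|A|\ge2$, let $\hat h_A=\hat b_A$ if $\|\hat b_A\|_\infty>C_1s$, and let $\hat h_A=0$ otherwise. Then $\hat h_A=0$ whenever $b_A=0$.

Take the reference measures $\hat\mu_i\propto e^{\hat b_i}$, and put $\hat h_i=0$. Relative to $\hat\mu$, the true law has interactions $\tilde h_i=b_i-\hat b_i$ and $\tilde h_A=b_A$ for $|A|\ge2$. Each input belongs to at most $2^\kappa$ of these sets, so $[\tilde h-\hat h]_{360}\le Cs$. For small $c$, both $[\tilde h]_{360}$ and $[\hat h]_{360}$ are at most $1/64$.

**Statistical error.** The HOFD does not depend on the reference measure. We may thus use $\hat\mu$ in (2.3), which gives
$$f_u(y)\,\nu(X_u=y)=\mathbb E\big[Y\,G_{u,g}[\tilde h]\big].$$
By Theorem 2(iii), $\|G_{u,g}[\tilde h]-G_{u,g}[\hat h]\|_\infty\le Cs$.

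The map $z\mapsto G_{u,g}[z\hat h]$ is holomorphic and bounded by $4^d$ on $|z|\le2$. With $k=\lceil\log_2n\rceil$, Cauchy's estimates give $\|\hat G-G_{u,g}[\hat h]\|_\infty\le4^d2^{-k}\le4^d/n$. In particular $\hat G$ is bounded.

Now condition on $\mathcal O_1$. Hoeffding's inequality and a union bound over the $O(p^d)$ cells control all numerators and denominators of Algorithm 2 to within $Cs$, with probability at least $1-\beta/2$. The expected denominators are at least $(2Q)^{-d}$, which proves the error bound.

**Cost.** The neighborhood search costs $O(np^{2\kappa+1})$. For the Taylor polynomial we adapt the method of Barvinok (2016) and Patel and Regts (2017).

For a collection $\mathcal F$ of nonzero interactions of $\hat h$, let $G^{\mathcal F}(z)$ be the representer when only these are kept, each multiplied by $z$. Put
$$R^{\mathcal F}=\sum_{\mathcal F'\subseteq\mathcal F}(-1)^{|\mathcal F\setminus\mathcal F'|}G^{\mathcal F'} .$$
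By Möbius inversion, $G_{u,g}[z\hat h]=\sum_{\mathcal F}R^{\mathcal F}(z)$.

If each interaction is given its own parameter, $R^{\mathcal F}$ vanishes as soon as one parameter of $\mathcal F$ is zero. Hence $R^{\mathcal F}(z)=O(z^{|\mathcal F|})$. Also, $\mathcal M$ factorizes over connected components and each factor fixes constants. A component of $\mathcal F$ that does not meet $u$ therefore has no effect on any $G^{\mathcal F'}$, and it forces $R^{\mathcal F}=0$.

So only collections with $|\mathcal F|\le k$ whose components all meet $u$ are needed. By bounded degree, there are at most $C^k$ of them, and they can be listed in time $C^k$. Each $G^{\mathcal F'}$ involves at most $d+(\kappa+1)k$ inputs. It is computed modulo $z^{k+1}$ by inverting a matrix power series of size at most $C^k$ with constant term $I$. Since $k=\lceil\log_2n\rceil$, the cost per cell is polynomial in $n$. ∎

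### 6.7 Proof of Theorem 5

For $v\subseteq[1:m]$, the marginal density of $(X_0,X_v)$ is $\prod_{j\in v}(1+tx_0x_j)$. For signs,
$$\frac{x_j}{1+tx_0x_j}=\frac{x_j-tx_0}{1-t^2}.$$
By Paragraph 2.2, $H^0_{\{0\}\cup v}$ is therefore spanned by $x_0\prod_{j\in v}(x_j-tx_0)$. The HOFD exists and is unique because $\rho>0$ on a finite cube. It has the form
$$f=x_0\sum_vc_v\prod_{j\in v}(x_j-tx_0)+g(x_1,\dots,x_m),$$
and $f_0=c_\emptyset x_0$.

Let $P(x)=\sum_vc_v\prod_{j\in v}x_j$ and $\partial=\sum_j\partial/\partial x_j$. Subtracting the values at $x_0=1$ and $x_0=-1$ gives
$$2x_1\cdots x_m=P(x-t\mathbf 1)+P(x+t\mathbf 1)=2\cosh(t\partial)P .$$
Both sides are affine in each variable, so this is an identity of polynomials. As $\partial$ is nilpotent, $P=\cosh(t\partial)^{-1}x_1\cdots x_m$. Since $\partial^m(x_1\cdots x_m)=m!$, we obtain $c_\emptyset=P(0)=e_mt^m$.

For even $m\ge2$, the classical formula
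$$|e_m|=2\,m!\,(2/\pi)^{m+1}\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^{m+1}}$$
gives $|e_m|\ge m!\,(2/\pi)^m\ge(2m/(\pi e))^m$. This proves the bound on $\|f_0\|$. The bounds on $\rho$ follow from $(1-t)^m\le\rho\le(1+t)^m$ and $\|\rho-1\|_{2,\mu}^2=(1+t^2)^m-1$.

For $b=9$ we have $|c_\emptyset|\ge2^m$. Consider the two models with $Y\in\{-1,1\}$ and $\mathbb E[Y\mid X]=\pm f/c_\emptyset$. Their main effects are $\pm X_0$, at distance $2$ from each other. The Kullback–Leibler divergence between the two $n$-samples is at most $4n/c_\emptyset^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$, and the two-point bound gives the claim. ∎
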